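\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\VC}{\mathtt{VC}}
\newcommand{\VCa}{\mathtt{VC}^{*\mathrm{a}}}
\newcommand{\sd}{\mathtt{sd}}
\newcommand{\ind}{\mathtt{ind}}
\newcommand{\TV}{\mathtt{TV}}
\newcommand{\simp}{\mathrm{simp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Spherical dimension and the size of disambiguations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chornomaz, Moran, and Waknine proved that classes of spherical dimension at least $n$ and disambiguations of halfspaces with margin on the $n$-sphere attain the same VC parameters. We make this equivalence exact and quantitative. Our main inequality says that a class of VC dimension $d$ on $N$ points has spherical dimension $O(d\log N\,(\log\log N)^3)$. The best previous bound in these parameters was $O(d\log^2N)$. Thus a disambiguation of the $n$-sphere with VC dimension $d$, however small its margin, must distinguish $\exp(\Omega(n/(d\log^3 n)))$ points. The same bound holds for the number of concepts in terms of the dual VC dimension. For $2\log_2(2n)\le d\le n$ we determine both exponents up to a factor $O(\log^3(2n/d))$. We also show that the three versions of the spherical dimension agree on every class.
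\end{abstract}

\section{Introduction}

Shattering, the basic obstruction in PAC learning, has a topological counterpart: the realizable distributions on a shattered set form a sphere, on which flipping the labels acts as the antipodal map. The spherical dimension of \cite{CMW} allows arbitrary spheres of this kind. Let $\H\subseteq Y^X$ be a nonempty class, where $Y=\{-,+\}$. For finite $X$, let $\Delta_\H$ be the space of distributions on $X\times Y$ realizable by $\H$. Write $\ol\mu$ for the distribution $\mu$ with its labels flipped.

\begin{definition}[Spherical dimension, \cite{CMW}]
The \emph{spherical dimension} $\sd(\H)$ is the supremum of those $n$ for which there are a finite $X'\subseteq X$ and a continuous map $f\colon\S^n\to\Delta_{\H|_{X'}}$ with $f(-v)=\ol{f(v)}$ for all $v$.
\end{definition}

A class $\D$ on the domain $\S^n$ \emph{disambiguates $\S^n$ with margin $\varepsilon>0$} if, for every $u\in\S^n$, some concept of $\D$ is $+$ on the closed geodesic $\varepsilon$-ball around $u$ and $-$ on the one around $-u$. If we do not name the margin, any positive value is allowed. These classes are the total extensions of halfspaces with margin, whose study was proposed in \cite{AHHM}.

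The main theorem of \cite{CMW} (Theorem~1 there) links the two notions. It states that some class has $\VC\le a$, $\VCa\le b$, and $\sd_\simp\ge n$ if and only if some disambiguation of $\S^n$ has $\VC\le a$ and $\VCa\le b$. Here $\VCa$ is the dual antipodal VC dimension and $\sd_\simp$ is the simplicial version of $\sd$; see Section~\ref{sec-prelim}. The theorem does not say what it costs to make $a$ or $b$ small. In this paper we measure that cost by the size of the class.

\subsection*{How large a disambiguation must be}

Call two points \emph{equivalent} if all concepts give them equal labels, or all concepts give them opposite labels. Let $N(\H)$ be the number of equivalence classes. Throughout, $\log$ is to base $2$, and $c,C$ denote positive absolute constants.

\begin{theorem}[Quantitative equivalence between disambiguations and spherical dimension]\label{th-main}
For positive integers $a,b,n,N,M$, the following are equivalent:
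\begin{itemize}
\item Some class $\H$ has $\VC\le a$, $\VCa\le b$, $N(\H)\le N$, $|\H|\le M$, and $\sd\ge n$;
\item Some disambiguation $\D$ of $\S^n$ has $\VC\le a$, $\VCa\le b$, $N(\D)\le N$, and $|\D|\le M$.
\end{itemize}
If they hold, then for each of the pairs $(k,S)=(a,N)$ and $(k,S)=(b,M)$ with $k\le n$,
\begin{equation}\label{eq-size}
\log\frac{2S}{k}\;\ge\;\frac{c}{\log^3(2n/k)}\cdot\frac nk .
\end{equation}
For each of the two pairs separately, and for all $2\log(2n)\le k\le n$, there is a disambiguation of $\S^n$ with $\log(2S/k)\le 97\,n/k$.
\end{theorem}

For example, a disambiguation of bounded VC dimension needs $2^{\Omega(n/\log^3n)}$ concepts. The bound in \cite{CMW} is $n+2$, and the subsequent results described below give $2^{\Omega(\sqrt n)}$. The margin does not enter Theorem~\ref{th-main}. For a \emph{fixed} margin, Bourneuf, Kiladjian, and Thomass\'e \cite{BKT} proved by Ramsey methods that the VC dimension of a disambiguation tends to infinity with $n$.

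The equivalence also holds one class at a time. Let $\psi\colon\S^n\to X\times Y$ be any map such that $\psi(v)=(x,y)$ implies $\psi(-v)=(x,-y)$. Put $h_\psi(v)=y\,h(x)$, where $(x,y)=\psi(v)$. We call $\H_\psi=\{h_\psi\mid h\in\H\}$ a \emph{pullback} of $\H$.

\begin{theorem}[Exact equivalence]\label{th-exact}
Every class satisfies $\sd_\simp(\H)=\sd(\H)=\sd_\infty(\H)$. This common value is at least $n$ if and only if some pullback of $\H$ disambiguates $\S^n$.
\end{theorem}

In \cite{CMW} it was expected that the three dimensions can differ. Theorem~\ref{th-exact} follows from a short approximation argument. The substantial part of Theorem~\ref{th-main} is \eqref{eq-size}.

\subsection*{How large the spherical dimension can be}

We obtain \eqref{eq-size} from an upper bound on the \emph{$\mathbb Z_2$-index} $\ind(\H)$ of \cite{FHV}, a parameter that is at least $\sd(\H)$.

\begin{theorem}[VC dimension bounds the index]\label{th-index}
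Let $\H$ be a class on $N$ points, and let $d$ be an integer with $\max(1,\VC(\H))\le d\le N$. Put $\ell=\log(2N/d)$. Then
\[
\sd(\H)\le\ind(\H)\le C\,d\,\ell\,\log^3\Bigl(2+\frac{\log|\H|}{d}\Bigr).
\]
In particular, $\ind(\H)=O\bigl(d\,\ell\log^3(2\ell)\bigr)$.
\end{theorem}

The closest earlier result is the topological Figiel--Lindenstrauss--Milman theorem of Frick, Hosseini, Myzelev, Narnapatti, and Vasileuski \cite{FHMNV}, which gives $\ind(\H)=O(\log(2N)\log(2|\H|))$. Zhang \cite{Zhang} proved the same bound for list replicability, as conjectured in \cite{BHHLT}. In terms of the VC dimension, these results give $O(d\log^2N)$. Since $\VC(\H)\le\log|\H|$, Theorem~\ref{th-index} implies their bound on $\ind(\H)$, and it nearly replaces $\log|\H|$ by $\VC(\H)$. It can also be read as the bound $\sd\lesssim\VC\cdot\VC^*$ of Conjecture~3 among the three conjectures in \cite{CMW}, with $\VC^*$ replaced by its trivial upper bound $\log N$.

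The proof has three steps. First, a martingale of distributions cannot quickly raise the best accuracy achieved by a VC class. Second, this yields a smooth approximation of the best accuracy whose Hessian has small partial traces. Third, adding a multiple of the entropy leaves few ascending directions, and Morse theory bounds the index.

Several of these ideas have precedents. Counting Hessian directions of a smoothed norm is the method of \cite{FHMNV,Zhang}, and partial traces are standard in the theory of $p$-convexity \cite{HL}. Our martingales are localization processes in the spirit of \cite{CE}, and the second step is Burkholder's value-function method \cite{Burk}. Covers recomputed along dyadic time intervals were used by Blanchard \cite{Blan} in smoothed online learning. The examples in Theorem~\ref{th-main} adapt the Hanner construction of \cite{FLM,FHMNV,Zhang}. The new ingredients are Propositions~\ref{prop-drift} and~\ref{prop-potential}.

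\subsection*{What we do not prove}

We were unable to remove the last factor from Theorem~\ref{th-index}.

\begin{conjecture}
Under the assumptions of Theorem~\ref{th-index}, $\ind(\H)=O(d\log(2N/d))$.
\end{conjecture}

Our examples show that this would be optimal. We do not claim that \eqref{eq-size} is close to sharp when $k<2\log(2n)$. Finally, our bounds involve the size of the class, so they do not decide the size-free conjectures of \cite{CMW}.

\subsection*{Paper overview}

Section~\ref{sec-prelim} collects definitions and quoted results. Section~\ref{sec-method} states the two propositions behind Theorem~\ref{th-index}, and Section~\ref{sec-app} gives applications. Theorem~\ref{th-index} is proved in Appendix~\ref{app-index}. Theorems~\ref{th-main} and~\ref{th-exact} are proved in Appendix~\ref{app-disamb}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Tools from learning theory}

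The loss of a hypothesis is $L_\mu(h)=\Pr_{(x,y)\sim\mu}[h(x)\ne y]$, and $\mu$ is \emph{realizable} if $\inf_{h\in\H}L_\mu(h)=0$. The dual class $\H^*$ consists of the functions $h\mapsto h(x)$ on the domain $\H$, and $\VC^*(\H)=\VC(\H^*)$. The dimension $\VCa(\H)$ is the largest number of concepts on which every sign pattern, or its negative, is produced by some point. Clearly $\VC^*\le\VCa\le\log(2N(\H))$.

We use two classical facts about a class on $N$ points with $\VC\le d$, where $1\le d\le N$. The Sauer--Shelah--Perles lemma gives $|\H|\le(eN/d)^d$. Haussler's theorem \cite{Haus} gives, for every distribution on $X$ and every $0<\delta\le1$, a subclass $G\subseteq\H$ with
\begin{equation}\label{eq-haussler}
|G|\le e(d+1)(2e/\delta)^d\le(30/\delta)^d
\end{equation}
such that every $h\in\H$ disagrees with some $g\in G$ with probability at most $\delta$.

\subsection{Tools from topology}

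A continuous map between spaces with involutions is \emph{equivariant} if it commutes with them. For finite $X$, the \emph{sign complex} $\Sigma_\H$ consists of those $\mu$ for which $\mu$ or $\ol\mu$ is realizable. The index $\ind(\H)$ is the least $k$ for which there is an equivariant map $\Sigma_\H\to\S^k$. The vector $(\mu(x,+)-\mu(x,-))_{x\in X}$ never vanishes on $\Sigma_\H$. Together with the Borsuk--Ulam theorem, this gives
\begin{equation}\label{eq-trivial}
\sd(\H)\le\ind(\H)\le|X|-1 .
\end{equation}

The variant $\sd_\simp$ requires the map in the definition of $\sd$ to be simplicial on an antipodal triangulation of $\S^n$. That is, vertices go equivariantly to labeled points, and every simplex goes to a realizable set. The variant $\sd_\infty$ allows arbitrary realizable distributions, with the total variation metric $\TV$. Thus $\sd_\simp\le\sd\le\sd_\infty$. Repeated barycentric subdivision of the crosspolytope gives antipodal triangulations of $\S^n$ with arbitrarily small simplices.

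We need three standard facts.
\begin{itemize}
\item[(T1)] A bounded smooth function on a manifold can be uniformly approximated by a smooth function with no degenerate critical points. The derivatives up to order two can be approximated as well on a given compact set \cite[Corollary~6.8]{Milnor}.
\item[(T2)] Suppose $g$ has no degenerate critical points, $r$ is a regular value, and $\{g\ge r\}$ is compact. Then $\{g\ge r\}$ is homotopy equivalent to a CW complex with one cell for each critical point in it. The dimension of that cell is the number of positive eigenvalues of the Hessian \cite[\S3, applied to $-g$]{Milnor}.
\item[(T3)] Suppose a compact manifold $B$, possibly with boundary, has a free involution whose quotient is homotopy equivalent to a CW complex of dimension at most $k$. Then $B$ maps equivariantly to $\S^k$. Indeed, the double cover is classified by a map to $\R P^\infty$, which cellular approximation moves into $\R P^k$.
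\end{itemize}

\section{From the VC dimension to the index}\label{sec-method}

In this section and in Appendix~\ref{app-index}, $\H,N,d,\ell$ are as in Theorem~\ref{th-index}. Let $V=X\times Y$, and identify a hypothesis with its graph in $V$. Then $\mu(h)=1-L_\mu(h)$, and $\mu(h\triangle g)$ is the probability that $h$ and $g$ disagree. The \emph{best accuracy} is
\[
\Psi(\mu)=\max_{h\in\H}\max\{\mu(h),\mu(-h)\}.
\]
It is invariant under flipping labels and is $1$-Lipschitz in $\|\cdot\|_1$. It equals $1$ on $\Sigma_\H$, and it equals $1/2$ whenever $\mu=\ol\mu$.

\subsection{Walks in the space of distributions}

Let $P$ be the set of distributions on $V$ with all coordinates positive. Let $E\subseteq\R^V$ be the space of vectors whose coordinates sum to zero.

\begin{definition}[Steps and walks]
Fix a \emph{mesh} $s>0$. A \emph{step} at $\mu\in P$ consists of a \emph{duration} $0<\tau\le s$ and a finitely supported random vector $\xi\in E$ of mean zero. We require that always $\|\xi\|_1\le s$ and $\mu+\xi\in P$, and that
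\begin{equation}\label{eq-step}
\Ex\Bigl(\sum_{v}\xi(v)\varphi(v)\Bigr)^2<\tau\sum_v\mu(v)\varphi(v)^2\qquad\text{for all nonzero }\varphi\in\R^V .
\end{equation}
The step moves $\mu$ to $\mu+\xi$. A \emph{walk} is a random process, described by a finite tree, which at each node either stops or makes a step at its current position. Its duration is the sum of the durations of the steps made.
\end{definition}

Fix a sufficiently small absolute constant $c_0>0$, and put
\[
J=\Bigl\lceil\log\Bigl(2+\frac{\log|\H|}d\Bigr)\Bigr\rceil,\qquad m=2^J,\qquad T=\frac{c_0}{dJ^3},\qquad s=\frac Tm .
\]
From now on, all walks have this mesh $s$.

\begin{proposition}[The best accuracy grows slowly]\label{prop-drift}
A walk from $\mu$ with endpoint $\mu'$ and duration $D$ satisfies
\[
\Ex\,\Psi(\mu')\le\Psi(\mu)+\frac1{10}+\frac{\Ex D}{T}.
\]
\end{proposition}

A union bound over $\H$ would prove this with $T$ of order $1/\log|\H|$. The difficulty in reaching $1/d$ is that a walk can quickly become almost singular to its starting point. A cover of $\H$ computed at the start is then no longer a cover.

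\subsection{A smooth potential}

For $\mu\in P$, equip $\R^V$ with the inner product $\langle\xi,\zeta\rangle_\mu=\sum_v\xi(v)\zeta(v)/\mu(v)$. Put $\kappa=1/(400N)$ and $P_\kappa=\{\mu\in P\mid\mu(v)>\kappa\text{ for all }v\}$.

\begin{proposition}[A potential with small partial traces]\label{prop-potential}
There is a smooth $F\colon P_\kappa\to\R$ with $F(\ol\mu)=F(\mu)$ and $\Psi-0.01\le F\le\Psi+0.11$ such that
\[
\sum_{i=1}^k\nabla^2F(\mu)[e_i,e_i]\le\frac6T
\]
for every $\mu\in P_\kappa$, every $k$, and all $e_1,\dots,e_k\in E$ orthonormal for $\langle\cdot,\cdot\rangle_\mu$.
\end{proposition}

The Hessian of the entropy is $-\langle\cdot,\cdot\rangle_\mu$. Adding the entropy to $F$ with weight about $1/\ell$ therefore leaves $O(\ell/T)$ ascending directions. This is the bound in Theorem~\ref{th-index}.

\section{Applications}\label{sec-app}

\subsection{Disambiguations of spheres}

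To count concepts instead of points, we pass to the dual class by a form of Dowker duality.

\begin{lemma}\label{lem-dual}
For a class on a finite domain, $\ind(\H)\le\ind(\H^*)$.
\end{lemma}

The examples in Theorem~\ref{th-main} have inverse polynomial margin.

\begin{proposition}\label{prop-hanner}
Let $2\log(2n)\le k\le n$ and $\varepsilon=1/(2\sqrt{n+1}\log n)$. There are disambiguations $\D$ and $\D'$ of $\S^n$ with margin $\varepsilon$ such that
\[
\VC(\D)\le k,\quad N(\D)\le k\,2^{96n/k},\qquad\VCa(\D')\le k,\quad|\D'|\le k\,2^{96n/k}.
\]
\end{proposition}

A cover of $\S^n$ by $n+2$ open sets without antipodal pairs gives a disambiguation with $n+2$ concepts, and hence with $\VC\le\log(n+2)$. Lowering this VC dimension by a constant factor is already very expensive.

\begin{corollary}
If $\D$ disambiguates $\S^n$, $\VC(\D)\le a$, and $2^{a+1}\le n$, then $\log|\D|\ge c\,n/(2^a\log^3n)$. In particular, for fixed $0<\gamma<1$, the bound $\VC(\D)\le(1-\gamma)\log n$ forces $|\D|\ge2^{n^{\gamma-o(1)}}$.
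\end{corollary}

This follows from \eqref{eq-size} and the antipodal Assouad bound $\VCa<2^{\VC+1}$ of \cite{CMW}.

\subsection{Disambiguations of other partial classes}

The sign complex is also defined for a partial class $\mathcal P$, and it is contained in the sign complex of every disambiguation of $\mathcal P$. So Theorem~\ref{th-index} gives a general lower bound.

\begin{corollary}
Every disambiguation of a partial class $\mathcal P$ on $N\ge4$ points has VC dimension at least $c\cdot\ind(\mathcal P)/(\log N\,(\log\log N)^3)$.
\end{corollary}

Small triangulations of projective spaces give partial classes with $\VC=1$ and index at least $(\log N)^{2-o(1)}$ \cite{FHV}. All their disambiguations therefore have VC dimension at least $(\log N)^{1-o(1)}$. This gives a topological route to the separation between partial classes and their disambiguations first proved in \cite{AHHM}. The bound $O(d\log^2N)$ is too weak for this purpose.

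\appendix

\section{Proofs for the index bound}\label{app-index}

\subsection{The mass of a fixed set}

\begin{lemma}\label{lem-set}
Let $t\ge s$ and $0<\gamma\le1$. Consider a walk from $\mu$, with endpoint $\mu'$, whose duration never exceeds $t$. For every $A\subseteq V$,
\begin{equation}\label{eq-mgf}
\Ex\exp\Bigl(\frac\gamma{2t}\bigl(\mu'(A)-(1+\gamma)\mu(A)\bigr)\Bigr)\le1 .
\end{equation}
Consequently, for every fixed nonempty family $\mathcal A$ of subsets of $V$,
\begin{equation}\label{eq-max}
\Ex\max_{A\in\mathcal A}\bigl(\mu'(A)-(1+\gamma)\mu(A)\bigr)_+\le\frac{2t}\gamma\ln(|\mathcal A|+1).
\end{equation}
\end{lemma}

\begin{proof}
For $0\le r\le t$, let $\theta(r)=\gamma/(2t-\gamma r)$. This function is increasing, is at most $1/t$, and satisfies $\theta'=\theta^2$. Hence $\theta(r+\tau)\ge\theta(r)+\tau\theta(r)^2$ whenever $r+\tau\le t$.

Consider a step $(\tau,\xi)$ at a position that gives $A$ mass $y$. By \eqref{eq-step}, $\Ex\,\xi(A)^2\le\tau y$. Also $\theta(r)|\xi(A)|\le s/t\le1$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
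\[
\Ex\,e^{\theta(r)(y+\xi(A))}\le e^{\theta(r)y}\bigl(1+\theta(r)^2\tau y\bigr)\le e^{\theta(r+\tau)y}.
\]
So $\exp\bigl(\theta(t-\text{elapsed time})\cdot(\text{current mass of }A)\bigr)$ is a supermartingale. It follows that $\Ex\,e^{\theta(0)\mu'(A)}\le e^{\theta(t)\mu(A)}$. We have $\theta(t)\le(1+\gamma)\theta(0)$, because $(1+\gamma)(2-\gamma)\ge2$. This proves \eqref{eq-mgf}.

For \eqref{eq-max}, add the empty set to $\mathcal A$, bound the maximum of the exponentials by their sum, and apply Jensen's inequality.
\end{proof}

\subsection{Chaining in time}

\begin{proof}[Proof of Proposition~\ref{prop-drift}]
For $0\le i\le m$, let \emph{moment $i$} be the first node of the walk at which the elapsed time is at least $is$, or the last node if there is none. Let $\mu_i$ be the position at moment $i$. Conditioned on the history up to moment $i$, the part between moments $i<j$ is a walk of duration at most $(j-i)s+s\le2(j-i)s$.

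If $D<T$, then $\mu'=\mu_m$. Therefore $\Psi(\mu')\le\Psi(\mu_m)+D/T$ always, and it suffices to prove $\Ex\,\Psi(\mu_m)\le\Psi(\mu)+1/10$.

Put $\delta=c_0/m$ and $Q=(30/\delta)^d$. By \eqref{eq-haussler}, we can choose, as a function of $\mu_i$, a subclass $G_i$ with $|G_i|\le Q$ and a map $\pi_i\colon\H\to G_i$ with $\mu_i(h\triangle\pi_ih)\le\delta$ for all $h$. Let
\[
\Lambda=\ln(Q^2+1)\le3\ln Q\le3dJ\ln(60/c_0).
\]
For $i<j$, define
\[
\rho_{i,j}(h)=\mu_j(\pi_ih\,\triangle\,\pi_jh).
\]
We will show that $\max_h\rho_{0,m}(h)$ has small expectation.

\emph{Intervals of length one.} Put $A_i=h\triangle\pi_ih$. By the triangle inequality,
\[
\rho_{i,i+1}(h)\le\mu_{i+1}(A_i)+\delta\le\bigl(\mu_{i+1}(A_i)-2\mu_i(A_i)\bigr)+3\delta .
\]
Let $W(h)=\sum_{i<m}\bigl(\mu_{i+1}(A_i)-2\mu_i(A_i)\bigr)$. For fixed $h$, the set $A_i$ is known at moment $i$. Applying \eqref{eq-mgf} conditionally to each interval, with $\gamma=1$ and $t=2s$, gives $\Ex\,e^{W(h)/(4s)}\le1$. Since $\ln|\H|\le md$, we get
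\[
\Ex\max_hW(h)\le4s\ln|\H|\le4Td\le4c_0 .
\]
Note that the union bound over $\H$ is paid once for the whole sum. Thus
\begin{equation}\label{eq-unit}
\Ex\max_h\sum_{i<m}\rho_{i,i+1}(h)\le7c_0 .
\end{equation}

\emph{Longer intervals.} Let $[i,k]\subseteq[0,m]$ be a dyadic interval of length at least two, with midpoint $j$. Define
\[
Z_{i,k}=\max_{g\in G_i,\ g'\in G_j}\Bigl(\mu_k(g\triangle g')-\bigl(1+\tfrac1J\bigr)\mu_j(g\triangle g')\Bigr)_+ .
\]
For every $h$,
\begin{equation}\label{eq-rec}
\rho_{i,k}(h)\le\mu_k(\pi_ih\triangle\pi_jh)+\rho_{j,k}(h)\le\bigl(1+\tfrac1J\bigr)\rho_{i,j}(h)+\rho_{j,k}(h)+Z_{i,k}.
\end{equation}
The at most $Q^2$ sets in the definition of $Z_{i,k}$ are known at moment $j$. So \eqref{eq-max}, with $\gamma=1/J$ and $t=(k-i)s$, gives $\Ex Z_{i,k}\le2J(k-i)s\Lambda$. There are $J$ possible lengths, and the intervals of each length have total length $m$. Hence
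\begin{equation}\label{eq-long}
\Ex\sum_{[i,k]}Z_{i,k}\le2J^2T\Lambda\le6c_0\ln(60/c_0).
\end{equation}

Unroll \eqref{eq-rec} through its $J$ levels. All terms are nonnegative, and each is multiplied by at most $(1+1/J)^J\le e$. By \eqref{eq-unit} and \eqref{eq-long},
\[
\Ex\max_h\rho_{0,m}(h)\le e\bigl(7c_0+6c_0\ln(60/c_0)\bigr).
\]

\emph{The initial cover.} For every $h$ and either sign,
\[
\mu_m(\pm h)\le\mu_m(\pm\pi_0h)+\rho_{0,m}(h)+\delta .
\]
Apply \eqref{eq-max} to the at most $2Q$ sets $\pm g$ with $g\in G_0$, taking $\gamma=1/20$ and $t=2T$. This gives
\[
\Ex\max_{g\in G_0,\,\pm}\mu_m(\pm g)\le\Psi(\mu)+\frac1{20}+80T\Lambda .
\]
Altogether, $\Ex\,\Psi(\mu_m)\le\Psi(\mu)+1/20+O(c_0\ln(60/c_0))$, with an absolute implied constant. We choose $c_0$ so that the last term is at most $1/20$.
\end{proof}

\subsection{Construction of the potential}

\begin{proof}[Proof of Proposition~\ref{prop-potential}]
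For $\mu\in P$, let
\[
F_0(\mu)=\sup\ \Ex\bigl[\Psi(\mu')-D/T\bigr],
\]
where the supremum is over all walks from $\mu$. The walk with no steps and Proposition~\ref{prop-drift} show that $\Psi\le F_0\le\Psi+0.1$. Flipping labels takes walks to walks, so $F_0(\ol\mu)=F_0(\mu)$.

The conditions on a walk that involve its positions are finitely many, and each is open: it asks that a vector be positive or a matrix be positive definite. So a small translate of a walk is a walk with the same durations. Hence $F_0$ is lower semicontinuous, and in particular measurable. Appending nearly optimal walks to the outcomes of a step $(\tau,\xi)$ at $\mu$ gives
\begin{equation}\label{eq-bellman}
F_0(\mu)\ge\Ex F_0(\mu+\xi)-\tau/T .
\end{equation}

Let $z$ be a random vector in $E$ whose density is smooth, invariant under flipping labels, and supported in $\|z\|_\infty\le\kappa/2$. For $\mu\in P_\kappa$, put $F(\mu)=\Ex F_0(\mu+z)$. This function is smooth and invariant under flipping labels. As $\|z\|_1\le N\kappa<0.01$, it satisfies $\Psi-0.01\le F\le\Psi+0.11$.

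Now fix $\mu\in P_\kappa$ and orthonormal $e_1,\dots,e_k\in E$. Let $\xi$ be uniform on the $2k$ vectors $\pm re_i$. For nonzero $\varphi$, Bessel's inequality and the bound $\mu+z\ge\mu/2$ give
\[
\Ex_\xi\Bigl(\sum_v\xi(v)\varphi(v)\Bigr)^2=\frac{r^2}k\sum_i\langle e_i,\mu\varphi\rangle_\mu^2\le\frac{r^2}k\sum_v\mu(v)\varphi(v)^2<\frac{3r^2}k\sum_v(\mu+z)(v)\varphi(v)^2 .
\]
So for all small $r>0$, the vector $\xi$ is a step of duration $3r^2/k$ at $\mu+z$, for every value of $z$. Averaging \eqref{eq-bellman} over $z$ gives $\Ex F(\mu+\xi)-F(\mu)\le3r^2/(kT)$. By Taylor's theorem, the left side equals
\[
\frac{r^2}{2k}\sum_i\nabla^2F(\mu)[e_i,e_i]+o(r^2).
\]
Letting $r\to0$ finishes the proof.
\end{proof}

\subsection{From the potential to the index}

\begin{proof}[Proof of Theorem~\ref{th-index}]
Let $\Sigma_0=\{\mu\in\Sigma_\H\mid\max_v\mu(v)\le1/d\}$ and $k=\lfloor120\,\ell/T\rfloor$. We first construct an equivariant map $\Sigma_0\to\S^k$.

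\emph{A function with few ascending directions.} Let $R(\mu)=\sum_v\mu(v)\ln(2N\mu(v))$. It is nonnegative, and its Hessian is $\langle\cdot,\cdot\rangle_\mu$. On $P_\kappa$, define
\[
f(\mu)=F(\mu)-\frac{R(\mu)}{10\ell}-\frac{\kappa}{200N}\sum_v\frac1{\mu(v)-\kappa}.
\]
The last sum is convex, so $\nabla^2F\ge\nabla^2f+\|\cdot\|_\mu^2/(10\ell)$. Suppose that $\nabla^2f(\mu)\ge-\|\cdot\|^2_\mu/(20\ell)$ on a subspace of $E$ of dimension $j$. Applying Proposition~\ref{prop-potential} to an orthonormal basis of that subspace gives $j/(20\ell)\le6/T$. Therefore
\begin{equation}\label{eq-dim}
\text{every subspace of $E$ on which }\nabla^2f(\mu)\ge-\frac{\|\cdot\|_\mu^2}{20\ell}\text{ has dimension at most }k.
\end{equation}

\emph{Its values.} For $\mu\in\Sigma_0$, put $\mu^\circ(v)=0.99\,\mu(v)+0.01/(2N)$. The map $\mu\mapsto\mu^\circ$ is equivariant, and $2\kappa\le\mu^\circ(v)\le1/d$. So $R(\mu^\circ)\le\ln(2N/d)\le\ell$, and the last term of $f$ has absolute value at most $0.01$ at $\mu^\circ$. Since $\Psi(\mu^\circ)\ge0.99$, we get $f(\mu^\circ)\ge0.87$. On the other hand, $f(\mu)\le0.61$ whenever $\mu=\ol\mu$.

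\emph{Morse theory.} Flipping labels thus acts freely on the open set $U=\{f>0.65\}$, on which $f$ is bounded and invariant. The set $K=\{f\ge0.7\}$ is compact, since $f\to-\infty$ at the boundary of $P_\kappa$. Apply (T1) on the quotient manifold $U/\mathbb Z_2$ and lift the result. We obtain an invariant smooth function $g$ on $U$, with no degenerate critical points, such that
\[
|g-f|<0.01\ \text{ on }U,\qquad\nabla^2g\le\nabla^2f+\frac{\|\cdot\|_\mu^2}{20\ell}\ \text{ on }K.
\]
Choose a regular value $r\in(0.75,0.8)$ of $g$, and let $B=\{g\ge r\}$. Then $B$ is a compact subset of $K$ that contains $\mu^\circ$ for all $\mu\in\Sigma_0$. By \eqref{eq-dim}, the Hessian of $g$ has at most $k$ positive eigenvalues at each point of $B$. By (T2) on the quotient, and then (T3), $B$ maps equivariantly to $\S^k$. Composing with $\mu\mapsto\mu^\circ$ gives the required map on $\Sigma_0$.

Extend this map to $\phi_0\colon\Sigma_\H\to\R^{k+1}$ by Tietze's theorem, and put $\phi(\mu)=\phi_0(\mu)-\phi_0(\ol\mu)$. Then $\phi$ is equivariant and has no zeros on $\Sigma_0$.

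\emph{Distributions with a heavy atom.} For $\mu\in\Sigma_\H$, define $w(\mu)\in\R^X$ by
\[
w(\mu)_x=\bigl(\mu(x,+)-\tfrac1d\bigr)_+-\bigl(\mu(x,-)-\tfrac1d\bigr)_+ .
\]
At most one label of each $x$ has positive mass, so $w$ vanishes exactly on $\Sigma_0$. Moreover, $w(\mu)$ has fewer than $d$ nonzero coordinates. Let $A$ be a $d\times N$ Vandermonde matrix with distinct nodes. Any $d$ of its columns are independent, so the equivariant map $Aw$ also vanishes exactly on $\Sigma_0$.

Thus $(Aw,\phi)\colon\Sigma_\H\to\R^{d+k+1}$ is equivariant and has no zeros. Normalizing it gives
\[
\ind(\H)\le d+k\le d+\frac{120}{c_0}\,d\,\ell J^3 ,
\]
which is the first bound. For the second, the Sauer--Shelah--Perles lemma gives $2+\log|\H|/d\le2+\log(eN/d)\le4\ell$.
\end{proof}

\section{Proofs for disambiguations}\label{app-disamb}

\subsection{The exact equivalence}

\begin{proof}[Proof of Theorem~\ref{th-exact}]
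Since $\sd_\simp\le\sd\le\sd_\infty$, three implications suffice.

\emph{If $\sd_\infty\ge n$, then $\sd_\simp\ge n$.} Let $f$ witness $\sd_\infty\ge n$, and put $\eta=1/(5(n+1))$. By uniform continuity, there is an antipodal triangulation of $\S^n$ such that $\TV(f(p),f(q))\le\eta$ for any two vertices of a simplex. For each vertex $p$, choose $h_p\in\H$ with $L_{f(p)}(h_p)\le\eta$.

Let $\sigma$ be a nonempty simplex. Take $q\in\sigma$ and draw $(x,y)\sim f(q)$. For each $p\in\sigma$, each of the events $h_p(x)\ne y$ and $h_{-p}(x)\ne-y$ has probability at most $2\eta$. As $4(n+1)\eta<1$, there is a labeled point $(x_\sigma,y_\sigma)$ with
\[
h_p(x_\sigma)=y_\sigma\quad\text{and}\quad h_{-p}(x_\sigma)=-y_\sigma\qquad\text{for all }p\in\sigma .
\]
The point $(x_\sigma,-y_\sigma)$ has the same property for $-\sigma$, so we can make these choices equivariantly. They define a map on the vertices of the barycentric subdivision. The image of a chain $\sigma_0\subset\dots\subset\sigma_j$ is realized by $h_p$ for any $p\in\sigma_0$. Hence $\sd_\simp\ge n$.

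\emph{If $\sd\ge n$, then some pullback disambiguates $\S^n$.} Let $f$ and $X'$ witness $\sd\ge n$. Choose an atom $\psi(v)$ of $f(v)$ with mass at least $1/|X'|$, in such a way that $\psi(-v)$ is $\psi(v)$ with its label flipped. Choose $\varepsilon>0$ such that $\dist(u,v)\le\varepsilon$ implies $\TV(f(u),f(v))<1/|X'|$. For such $u$ and $v$, the atom $\psi(v)$ lies in the support of $f(u)$. If $h$ realizes $f(u)$, then $h_\psi$ is therefore $+$ on the $\varepsilon$-ball around $u$. It is $-$ on the opposite ball, because $h_\psi(-v)=-h_\psi(v)$.

\emph{If $\H_\psi$ disambiguates $\S^n$, then $\sd_\simp\ge n$.} Take an antipodal triangulation whose simplices have diameter at most the margin, and restrict $\psi$ to its vertices. For each simplex $\sigma$, some $h_\psi$ is $+$ on all vertices of $\sigma$. This says that $h$ realizes $\psi(\sigma)$.
\end{proof}

\subsection{Passing to the dual class}

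\begin{proof}[Proof of Lemma~\ref{lem-dual}]
For $\mu\in\Sigma_\H$, give the pair $(h,t)\in\H\times Y$ the weight $\bigl(\frac1{2|\H|}-L_\mu(th)\bigr)_+$. Some weight is positive, so normalizing yields a distribution $\nu(\mu)$ on $\H\times Y$. The map $\nu$ is continuous. It is equivariant because $L_{\ol\mu}(th)=L_\mu(-th)$.

The losses of the pairs in the support of $\nu(\mu)$ sum to less than $1$. So there is $(x,y)$ with $h(x)=yt$ for all these pairs. The dual concept $x$ then realizes $\nu(\mu)$ if $y=+$, and $\ol{\nu(\mu)}$ if $y=-$. Thus $\nu$ maps $\Sigma_\H$ to $\Sigma_{\H^*}$.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Proposition~\ref{prop-hanner}]
Consider a rooted tree with at least $n+1$ leaves and depth at most $2\log n-3$, in which every internal node belongs to player I or to player II. A \emph{strategy} of a player is a subtree containing the root, together with a sign on each of its leaves. The subtree must contain exactly one child of each of its nodes belonging to that player, and all children of each of its nodes belonging to the opponent.

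A strategy of I and a strategy of II share exactly one leaf. Their \emph{outcome} is the product of their signs at that leaf. Let $p$ and $q$ be the numbers of strategies of I and II.

\emph{The classes.} Index the coordinates of $\R^{n+1}$ by leaves, and put $0$ at any remaining leaves. For a node $w$, let $\|u\|_w$ be the largest $|u_i|$ over the leaves below $w$. A vector $u\in\S^n$ defines a strategy for either player: at the player's own nodes choose the first child maximizing $\|u\|_w$, and at leaf $i$ use the sign of $u_i$ (with $+$ for zero). Let $A(u,v)$ be the outcome when I plays according to $u$ and II according to $v$.

Suppose $\dist(u,tv)\le\varepsilon$ with $t\in\{\pm1\}$. Then $|u_i-tv_i|\le\varepsilon$ for every $i$. The quantity $\min(\|u\|_w,\|v\|_w)$ is at least $1/\sqrt{n+1}$ at the root. Along the path to the shared leaf it drops by at most $\varepsilon$ per edge, since the chooser's norm is preserved and the other norm is within $\varepsilon$ of it. By the bound on the depth, $|u_i|,|v_i|>\varepsilon$ at the shared leaf. Hence $A(u,v)=t$.

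So $\D=\{A(u,\cdot)\}$ and $\D'=\{A(\cdot,v)\}$ both disambiguate $\S^n$ with margin $\varepsilon$. They satisfy
\[
\VC(\D)\le\log p,\quad N(\D)\le q,\qquad\VCa(\D')\le\log(2p),\quad|\D'|\le q .
\]
It remains to find a tree with $2p\le2^k$ and $q\le k\,2^{96n/k}$.

\emph{The tree.} At a node, the numbers of strategies of its owner add over the children, and those of the opponent multiply. Let $\Gamma_0$ be a single leaf. Let $\Gamma_{j+1}$ have a root belonging to I, with two children belonging to II, each carrying two copies of $\Gamma_j$. Then $p_0=q_0=2$, $p_{j+1}=2p_j^2$, and $q_{j+1}=4q_j^2$. Writing $r=2^j$, the tree $\Gamma_j$ has $r^2$ leaves and depth $2\log r$, and $2p_j=4^r$, $4q_j=8^r$.

Let $r=2^j$ satisfy $8n/k\le r<16n/k$. If $r\le k/4$, attach $m=\lfloor k/(2r)\rfloor\ge k/(4r)$ copies of $\Gamma_j$ to a root belonging to II. The tree has $mr^2\ge kr/4\ge2n$ leaves, and
\[
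2p\le4^{rm}\le2^k,\qquad q\le m\,8^r\le k\,2^{48n/k}.
\]

Otherwise $k/4<16n/k$. In this case choose instead $r=2^j$ with $k/8<r\le k/4$, which is possible since $k\ge4$. Attach $m=\lceil2n/r^2\rceil\le2n$ copies of $\Gamma_j$ to a root belonging to I. The tree has at least $2n$ leaves, and
\[
2p=m\,4^r\le2n\,2^{k/2}\le2^k,\qquad\log q\le3rm\le3\Bigl(\frac{2n}r+r\Bigr)\le\frac{96n}k .
\]
In both cases $r\le n/4$, so the depth is at most $2\log n-3$.
\end{proof}

\subsection{The quantitative equivalence}

\begin{proof}[Proof of Theorem~\ref{th-main}]
A pullback only repeats points, discards points, and negates the labels of points. So it does not increase $\VC$, $\VCa$, $N(\cdot)$, or the number of concepts. By Theorem~\ref{th-exact}, the first statement therefore implies the second.

Conversely, let $\D$ disambiguate $\S^n$. Choose one point $v$ from each antipodal pair, and put $\psi(v)=(v,+)$ and $\psi(-v)=(v,-)$. If $h$ is $+$ on a ball and $-$ on the opposite ball, then so is $h_\psi$. Thus $\D_\psi$ disambiguates $\S^n$, and $\sd(\D)\ge n$ by Theorem~\ref{th-exact}.

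Now let $\H$ be as in the first statement. Choose a representative $x_0$ in each equivalence class of points. Each $x$ in that class has a sign $t$ with $h(x)=t\,h(x_0)$ for all $h$. The map $(x,y)\mapsto(x_0,ty)$ preserves realizability and commutes with flipping labels. Restricting $\H$ to the representatives therefore keeps $\sd\ge n$. Since \eqref{eq-size} is monotone in $S$, we may assume that $|X|=N$ and $|\H|=M$.

By Lemma~\ref{lem-dual}, both $\H$ and $\H^*$ have index at least $n$. So for either pair $(k,S)$ we have a class on $S$ points with VC dimension at most $k$ and index at least $n$. If $k\le n$, then $k<S$ by \eqref{eq-trivial}. With $\ell=\log(2S/k)$, Theorem~\ref{th-index} gives
\[
\frac nk\le C\,\ell\log^3(2\ell).
\]
If $\ell\ge n/k$, then \eqref{eq-size} holds for any $c\le1$. Otherwise $\log(2\ell)\le\log(2n/k)$, and \eqref{eq-size} follows from the last display.

The final assertion is Proposition~\ref{prop-hanner}, since $1+96n/k\le97n/k$.
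\end{proof}

\begin{thebibliography}{99}
\bibitem{AHHM} N. Alon, S. Hanneke, R. Holzman, and S. Moran. A theory of PAC learnability of partial concept classes. FOCS 2021.
\bibitem{Blan} M. Blanchard. Agnostic smoothed online learning without knowledge of the base measure. arXiv:2410.05124.
\bibitem{BHHLT} A. Blondal, H. Hatami, P. Hatami, C. Lalov, and S. Tretiak. Sign-rank, index, and list replicability: connections and separations. arXiv:2606.18236.
\bibitem{BKT} R. Bourneuf, A. Kiladjian, and S. Thomass\'e. Ramsey obstructions to disambiguation. arXiv:2609.16359.
\bibitem{Burk} D. L. Burkholder. Boundary value problems and sharp inequalities for martingale transforms. \emph{Ann. Probab.} 12, 1984.
\bibitem{CE} Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. FOCS 2022.
\bibitem{CMW} B. Chornomaz, S. Moran, and T. Waknine. Spherical dimension. arXiv, March 2025.
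\bibitem{FLM} T. Figiel, J. Lindenstrauss, and V. D. Milman. The dimension of almost spherical sections of convex bodies. \emph{Acta Math.} 139, 1977.
\bibitem{FHMNV} Frick, Hosseini, Myzelev, Narnapatti, and Vasileuski. Preprint on the topological Figiel--Lindenstrauss--Milman theorem, 2026. Cited as described in \cite{Zhang}.
\bibitem{FHV} F. Frick, K. Hosseini, and A. Vasileuski. A $\mathbb Z_2$-topological framework for sign-rank lower bounds. arXiv:2604.01510.
\bibitem{HL} F. R. Harvey and H. B. Lawson. $p$-convexity, $p$-plurisubharmonicity and the Levi problem. \emph{Indiana Univ. Math. J.} 62, 2013.
\bibitem{Haus} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69, 1995.
\bibitem{Milnor} J. Milnor. \emph{Morse Theory}. Princeton University Press, 1963.
\bibitem{Zhang} G. Zhang. Sharp logarithmic-product bounds for list replicability of sign matrices. arXiv:2611.10408.
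\end{thebibliography}

\end{document}
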